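\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}

\title{A Near-Quadratic FPTAS for the Knapsack Problem\\ With a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $K$-item knapsack problem, a solution must respect a weight budget and may contain at most $K$ of the $n$ items. The fastest published \emph{fully polynomial time approximation scheme} (FPTAS), due to Li and Lee, takes $\Ot(n+z^2/\eps^2)$ time and $O(n+z^2/\eps)$ space, where $z=\min\{K,1/\eps\}$. Its worst case is thus quartic in $1/\eps$, whereas ordinary knapsack can be approximated in near-quadratic time.

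We remove the factor $z^2$. Our randomized FPTAS takes $\Ot(n+1/\eps^2)$ time and $\Ot(n+z/\eps)$ space for every $K$,\footnote{In our bounds, $\Ot$ suppresses factors polylogarithmic in $n$, $1/\eps$ and the budget $W$. Arithmetic on input numbers has unit cost.} and it also solves the variant that requires exactly $K$ items. The main idea is to search only for partial solutions that are exactly optimal among those of similar profit. Such solutions survive a coarse dynamic program without any rounding error, and a whole class of items of similar profit can be added to them in logarithmically many steps.
\end{abstract}

\section{Introduction}
An instance of the \emph{0-1 knapsack problem} consists of items $E=\{1,\dots,n\}$, each with a profit $p_i$ and a weight $w_i$, and a budget $W$. All these numbers are non-negative integers. The task is
\[
\max\sum_{i\in E}p_ix_i\qquad\text{s.t.}\quad\sum_{i\in E}w_ix_i\le W,\quad x_i\in\{0,1\}.
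\]
The \emph{$K$-item knapsack problem} ($K$KP) adds the constraint $\sum_i x_i\le K$, and the \emph{exact $K$-item knapsack problem} (E-$K$KP) adds $\sum_i x_i=K$. These problems occur as subroutines elsewhere, for instance in bin packing with cardinality constraints and in resource constrained scheduling; see \cite{CKPP,LL} for these and other applications.

\paragraph{Complexity of knapsack problems.} With two arbitrary packing constraints there is no FPTAS unless P $=$ NP \cite{MC}. With one constraint, Chen, Lian, Mao and Zhang \cite{CLMZ} and Mao \cite{Mao} achieved time $\Ot(n+1/\eps^2)$. Recent algorithms for $(\min,+)$-convolution have since lowered the exponent to $1.981$ \cite{CLMZ26}. The $K$KP lies between these two problems.

\subsection{Theoretical motivations and contributions}
\paragraph{Known results of $K$KP.} Caprara, Kellerer, Pferschy and Pisinger \cite{CKPP} gave the first FPTAS. Mastrolilli and Hutter \cite{MH} gave two faster schemes that trade time against space. Li and Lee \cite{LL} removed this tradeoff, using Chan's functional approach \cite{Chan}. Their running time is independent of $K$ for fixed $\eps$, but it still grows like $K^2$ while $K\le 1/\eps$. This leaves the following question: \emph{Can $K$KP be approximated in near-quadratic time, whatever the value of $K$?}

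\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Reference}&\textbf{Year}&\textbf{Time Complexity}&\textbf{Space Complexity}\\\hline\hline
\cite{CKPP}&2000&$O(nK^2/\eps)$&$O(n+K^3/\eps)$\\\hline
\cite{MH}&2006&$O(n+Kz^2/\eps^2)$&$O(n+z^3/\eps)$\\\hline
\cite{MH}&2006&$O(n+(Kz^2+z^4)/\eps^2)$&$O(n+z^2/\eps)$\\\hline
\cite{LL}&2019&$\Ot(n+z^2/\eps^2)$&$O(n+z^2/\eps)$\\\hline
Theorem \ref{main}&2026&$\Ot(n+1/\eps^2)$&$\Ot(n+z/\eps)$\\\hline
\end{tabular}
\caption{FPTASs for $K$KP, with $z=\min\{K,1/\eps\}$. Only the last one is randomized, and only its logarithmic factors involve $W$.}
\end{table}

\paragraph{Our contributions.} We show that it can.

\begin{theorem}\label{main}
$K$KP and E-$K$KP have a randomized FPTAS that uses
\[
\Ot\big(n+\min\{1/\eps,\;nK\}/\eps\big)\ \text{ time}\qquad\text{and}\qquad\Ot(n+z/\eps)\ \text{ space}.
\]
On a feasible instance its output is always feasible, and it has profit at least $(1-\eps)\OPT$ with probability at least $1-1/n$.
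\end{theorem}

The worst-case exponent of $1/\eps$ drops from $4$ to $2$ in time, and from $3$ to $2$ in space. Up to logarithmic factors, the time equals that of \cite{CLMZ,Mao}, which is the special case without a cardinality constraint. We also gain when $n$ is small: for $K=\Theta(n)$ and $1/\eps\ge n$, the bounds of \cite{CKPP} and \cite{LL} are both $n^3/\eps$, and ours is at most $n^2/\eps$. We do not reach the exponent $1.981$ of \cite{CLMZ26}.

\subsection{Technique Overview}
Scale the profits so that $\OPT\approx N\approx1/\eps$, and let class $c$ contain the items with profit in $[c,c+1)$. A solution has at most $N/c$ items in the classes $c$ and above, an observation that goes back to Lawler \cite{Law}. If the profits were integers, a table indexed by size and profit could therefore be filled class by class in time $\sum_c\Ot(N\cdot N/c)=\Ot(N^2)$. However, rounding to integers loses one unit per item. Li and Lee avoid this loss by refining both the table and the classes, and each refinement costs a factor $z$. We keep the coarse table and the coarse classes, and store unrounded profits in the table. Three ideas make this work.

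First, call a partial solution \emph{locally optimal} if it maximizes $p-\mu w$ among those of the same size and similar profit. A dynamic program that keeps one best entry per cell never loses such a solution. We show that for every split of the items into two sides, some near-optimal solution is locally optimal on one side, for a slope $\mu$ from a small set. We try both sides and recurse on the other one.

Second, a locally optimal solution takes the best $j$ items of a class, for some $j$. Their profits are unequal, so the monotonicity used in \cite{LL} to find $j$ quickly is unavailable. We find the binary digits of $j$ one at a time instead, by adding interleaved layers of the class.

Third, the recursion ends with a single class between two tables, and here local optimality may fail. We sample one table so that only one of its entries extends to a near-optimal solution. That entry then has no rivals, and the second idea applies again.

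Several ingredients have precedents. Bringmann and Nakos \cite{BN} and Mao \cite{Mao} prevent errors from accumulating in a tree of convolutions, the latter by a convexity argument related to our first idea. The same concern drives recent work on restricted shortest paths \cite{ABK,Ash}, which we do not use. Letting a table entry determine which extensions are tried is the \emph{witness propagation} of Deng, Mao and Zhong \cite{DMZ} and Jin \cite{Jin}. The sampling step is an isolation argument in the style of Valiant and Vazirani \cite{VV}.

\section{Item Preprocessing}\label{prep}
We solve E-$K$KP with $1\le K\le n$ and $n\ge2$. Adding $K$ items of zero profit and zero weight reduces $K$KP to it. After sorting by weight, we delete every item that belongs to no feasible solution. Then $p_{\max}\le\OPT\le Kp_{\max}$, and we may assume $p_{\max}>0$.

We try all $O(\log K)$ guesses $\Pi=2^ip_{\max}$ and return the best solution found, or the $K$ lightest items if none is found. Feasibility and resource bounds hold for every guess.For large enough constants $C_1,C_2$, put
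\[
\ell=\lceil C_1\log_2(n(W+2)/\eps)\rceil,\qquad\Theta=1024\,\ell^2,\qquad\Lambda=(n+8)N,
\]
where $N$ is the least power of two with $N\ge C_2\ell^3/\eps$. We fix $C_2$ first, and then $C_1$ so that $2^{\ell}\ge(\Lambda(W+2))^2$. We also have $2\Theta\le N$.

Multiply all profits by $N/\Pi$. For the guess with $\OPT\le\Pi<2\,\OPT$, which we assume in all approximation claims, the optimum now lies in $(N/2,N]$. Replace profits below $1/K$ by zero, and round the others down to the form $2^a(1+b/N)$ with integers $a$ and $0\le b<N$. This costs at most $2$ in the optimum and leaves $O(N\ell)$ distinct profits. From now on we use the rounded instance, in which \emph{every feasible solution has profit at most $N$}. We number the items in non-decreasing order of weight.

\begin{definition}[Item Partition]
For $0\le c\le N$, class $E_c$ consists of the items with $c\le p_i<c+1$. Let $M_c=\min\{K,\lfloor N/c\rfloor\}$ for $c\ge1$, and $M_0=M_1$. Let $m_c$ be $M_c$ plus the number of distinct profits in $E_c$.
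\end{definition}

For $c\ge1$, a feasible solution has at most $M_c$ items in $\bigcup_{c'\ge c}E_{c'}$. So the number $j$ of its items in $E_c$ lies in $[0,M_c]$ if $c\ge1$, and in $[K-M_0,K]$ if $c=0$. We call these values of $j$ \emph{relevant}, provided that $j\le|E_c|$. Summing over the non-empty classes gives
\begin{equation}\label{summ}
\sum_c m_c=O(\min\{N\ell,\;nK\}).
\end{equation}

\begin{definition}[Slopes and top sets]
For $R\in\{1,2,4,\dots,N\}$, the \emph{slopes of level $R$} are
\[
\cM_R=\{2^a(1+b/R):\ a,b\in\mathbb Z,\ -\ell\le a<\ell,\ 0\le b<R\}\cup\{2^\ell\}.
\]
For a slope $\mu$, a set $x$ has \emph{score} $s_\mu(x)=p(x)-\mu w(x)$ and \emph{key} $(s_\mu(x),\,p(x),\,-\sum_{i\in x}i)$. Keys are additive and are compared lexicographically. The \emph{top set} $T_{c,\mu}(j)$ consists of the $j$ items of $E_c$ with the largest keys.
\end{definition}

The sets $\cM_R$ are nested and $|\cM_R|=O(\ell R)$. Let $\mu<\mu'$, and pair the items of $T_{c,\mu'}(j)\setminus T_{c,\mu}(j)$ arbitrarily with those of $T_{c,\mu}(j)\setminus T_{c,\mu'}(j)$. Swapping an item of the first kind for its partner does not decrease $s_\mu$ and does not increase $s_{\mu'}$. The changes in profit and weight therefore satisfy
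\begin{equation}\label{swap}
0\le\mu\,\Delta w\le\Delta p\le\mu'\,\Delta w,\qquad\Delta p<1.
\end{equation}
In particular, $w(T_{c,\mu}(j))$ is non-increasing in $\mu$. For $\mu\ge1$ the top set is a lightest $j$-subset of $E_c$, because weights are integers.

\begin{proposition}\label{gamma}
Let $E_c$ be a non-empty class. After $\Ot(n)$ preprocessing for all classes together, the following hold.
\begin{enumerate}
\item[(a)] Given $\mu$, in time $\Ot(m_c)$ we can compute the profit and weight of $T_{c,\mu}(j)$ for all relevant $j$. For $c\ge1$ we can also list the best $\min\{M_c,|E_c|\}$ items in order of key.
\item[(b)] In time $\Ot(m_cN)$ and space $\Ot(m_c+M_cN)$ we can prepare to evaluate, in time $\Ot(1)$, a function $\Gamma_c(j,\omega)\in[0,\infty)\cup\{-\infty\}$ for relevant $j$ and $\omega\le W$. It is non-decreasing in $\omega$. If it is finite, a $j$-subset of $E_c$ with weight at most $\omega$ and profit at least $\Gamma_c(j,\omega)$ can be found in time $\Ot(n)$. Every $j$-subset $x\subseteq E_c$ with $w(x)\le\omega$ and $p(x)\le N$ satisfies $\Gamma_c(j,\omega)\ge p(x)-2$.
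\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{appA}.

\paragraph{Tables and subinstances.} An \emph{entry} $u$ for a collection of classes is a triple of a size $|u|$, a profit $p(u)\ge0$ and an integer weight $w(u)$. It stands for a set of exactly $|u|$ items from those classes, with profit at least $p(u)$ and weight at most $w(u)$. Entries and item sets from disjoint classes are added componentwise. A \emph{table} is a set of entries of profit at most $3N$, with at most one entry for each size and each value of $\lfloor p\rfloor$.

A \emph{subinstance} $(J,U,V)$ consists of a range $J$ of consecutive non-empty classes $c\ge1$, a table $U$ for the classes above $J$, and a table $V$ for the classes below $J$. Its \emph{solutions} are the sums $u+x+v$ of size $K$ and weight at most $W$, where $u\in U$, $v\in V$ and $x\subseteq\bigcup_{c\in J}E_c$. Their largest profit is $\val(J,U,V)\le N$. We always discard the entries of $U$ with size above $M_{\max J}$ and those of $V$ with size below $K-M_{\min J}$, since no solution uses them. Each table then has $O(N\max_{c\in J}M_c)$ entries.

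The initial subinstance has all non-empty classes $c\ge1$ in $J$, and $U_0=\{(0,0,0)\}$. Its table $V_0$ represents $E_0$. For each relevant $j$ and integer $q\in[0,N]$, it contains $(j,q,\omega)$, where $\omega\le W$ is the least integer with $\Gamma_0(j,\omega)\ge q$, if there is one. (If $E_0$ is empty, $V_0=\{(0,0,0)\}$.) By Proposition \ref{gamma}(b), this costs at most $3$ in the optimum. If $J$ is empty, we read the answer from $V_0$.

\section{Algorithm for a Range of Classes}\label{range}
We reduce a subinstance to two subinstances with half as many classes each.

\subsection{Locally optimal partial solutions}
\begin{definition}[Local optimum]
Let $\cF$ be a finite family of entries of the same size. A member $y$ is \emph{$(R,\mu)$-locally optimal} in $\cF$ if every $y'\in\cF$ with $|p(y')-p(y)|<R$ satisfies $(s_\mu(y'),p(y'))\le(s_\mu(y),p(y))$ lexicographically.
\end{definition}

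\begin{lemma}\label{two}
Let $\cF$ and $\cG$ be two such families. Call $(y,y')\in\cF\times\cG$ \emph{feasible} if $w(y)+w(y')\le W$. Suppose that all pairs have total profit at most $(n+6)N$, and that feasible pairs have total profit at most $N$. If some feasible pair has profit $P$, then there are a feasible pair $(y,y')$ of profit at least $P-2\Theta$, a level $R$ and a slope $\mu\in\cM_R$ such that $y$ is $(R,\mu)$-locally optimal in $\cF$ or $y'$ is $(R,\mu)$-locally optimal in $\cG$.
\end{lemma}

The proof is in Appendix \ref{appB}. The lemma ties the precision of the slope to the radius $R$. There are $\Ot(R)$ slopes of level $R$, but each needs only $O(N/R)$ cells for each size, so every level costs the same.

\subsection{Adding a class in logarithmically many steps}
To \emph{thin} a collection of entries at $(R,\mu)$ means to keep one entry of largest key for each size and each value of $\lfloor p/R\rfloor$. Thinning also discards profits above $3N$ and sizes outside a prescribed window. In the third component of the key we count only the items added in the current \emph{sweep}, defined below.

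Let $a_1,\dots,a_M$ be a list of items. Its \emph{layer} $t$ is $A_t=\{a_i:2^t\mid i\}$, and $B_t(h)$ denotes the first $h$ items of that layer. Then
\begin{equation}\label{layer}
\{a_1,\dots,a_j\}\cap A_t=B_t(\lfloor j/2^t\rfloor).
\end{equation}

\medskip\noindent\textbf{Algorithm 1} (\textsc{Scan}). The input is a thinned collection of entries and the list.
\begin{enumerate}
\item Let $t$ be least with $2^t>M$. Give each entry $e$ the counter $h=0$. At stage $t$, the pair $(e,h)$ represents $e+B_t(h)$.
\item While $t>0$: decrease $t$ by one, replace each pair $(e,h)$ by $(e,2h)$ and $(e,2h+1)$, omit the pairs whose counter exceeds $M/2^t$, and thin.
\item Return the surviving pairs.
\end{enumerate}
With prefix sums for each layer, a stage takes time linear in the number of cells.

\subsection{Absorbing half of the classes}
Split $J$ into its upper half $J^+$ and its lower half $J^-$. A \emph{sweep} of $U$ over $J^+$ at $(R,\mu)$ first thins $U$. It then runs \textsc{Scan} for each $c\in J^+$ in decreasing order, with size window $[0,M_c]$. The list for class $c$ consists of its best $\min\{M_c,|E_c|\}$ items in order of key. A sweep of $V$ over $J^-$ is the same, except that it takes the classes in increasing order and uses the window $[K-M_c,K]$.

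\medskip\noindent\textbf{Algorithm 2} (\textsc{Absorb}). Sweep the given table over the given half, for every level $R$ and every $\mu\in\cM_R$. Among all resulting entries, keep a lightest one for each size and each value of $\lfloor p\rfloor$.

\begin{theorem}\label{absorb}
Let $U'=\textsc{Absorb}(U,J^+)$ and $V'=\textsc{Absorb}(V,J^-)$. Then
\[
\max\{\val(J^-,U',V),\ \val(J^+,U,V')\}\ge\val(J,U,V)-2\Theta-1.
\]
Both tables are computed deterministically in time $\Ot(N\sum_{c\in J}m_c)$.
\end{theorem}
\begin{proof}
Take an optimal solution of $(J,U,V)$, and let $k$ be the size of its part from $U$ and $J^+$. Let $\cF$ consist of all sums of size $k$ formed by an entry of $U$ and a set of items from $J^+$. Define $\cG$ in the same way from $V$ and $J^-$, with size $K-k$. Apply Lemma \ref{two} to obtain a pair $(y,y')$. We treat the case that $y$ is $(R,\mu)$-locally optimal in $\cF$; the other case is symmetric.

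Among the members of $\cF$ with the profit and weight of $y$, let $\cY$ be those of largest key. Local optimality gives:
\begin{quote}
$(*)$ A member of $\cF$ whose profit differs from $p(y)$ by less than $R$, and whose key is at least the common key of $\cY$, belongs to $\cY$.
\end{quote}
Every member of $\cY$ forms a solution together with $y'$. Hence it has at most $M_c$ items in each class $c$, and none of its partial sums in the sweep violates the size window or the profit cap. Its part in $E_c$ is a top set. Otherwise a swap inside $E_c$ would increase its key and change its profit by less than $1\le R$, contrary to $(*)$.

Consider a moment just after a thinning in the sweep at $(R,\mu)$. The \emph{available} items are those of the finished classes and of the current layer $A_t$. The \emph{initial part} of a member of $\cF$ consists of its entry of $U$ and its available items. We claim that the sweep always holds the initial part of some member of $\cY$.

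Suppose that the initial part $g$ of a member $y_1\in\cY$ is present before a thinning. This is true for the first thinning. Let $g'$ be the entry that is kept in the cell of $g$. It has the same size as $g$, a profit within less than $R$, and a key that is at least as large. Since $g'$ uses only available items, adding to it the unavailable items of $y_1$ gives a member $y_2$ of $\cF$. By $(*)$ we have $y_2\in\cY$, and $g'$ is its initial part. The part of $y_2$ in the current class is a top set, so by \eqref{layer} the next stage generates the next initial part of $y_2$. This proves the claim.

The sweep therefore ends with an entry that has the size, profit and weight of $y$. The table $U'$ has an entry of that size, no greater weight, and profit above $p(y)-1$. Adding $y'$ to it gives the required solution of $(J^-,U',V)$.

For the running time, fix $R$. We build the upper convex hull of the points $(w,p)$ in each cell of the input table, once for all slopes. The first thinning of a sweep then takes one binary search per cell. Class $c$ takes time $\Ot(m_c+M_cN/R)$ per sweep, by Proposition \ref{gamma}(a) and because the window contains at most $M_c+1$ sizes. There are $\Ot(R)$ sweeps at level $R\le N$, and $O(\ell)$ levels.
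\end{proof}

\section{Algorithm for a Single Class}\label{single}
A class may contribute up to $K$ items, so we cannot afford to continue the halving inside it. We prove the following instead.

\begin{theorem}\label{base}
For a subinstance $(\{c\},U,V)$ that has a solution, a randomized algorithm finds a solution of profit at least $\val(\{c\},U,V)-O(\ell)$ with probability at least $1-2^{-\ell}$. It takes $\Ot(m_cN)$ time and $\Ot(m_c+M_cN)$ space, and it describes the chosen subset of $E_c$ by a value of $\Gamma_c$.
\end{theorem}

\subsection{Replacing a subset by a top set}
In this section we write $T_\mu(j)$ for $T_{c,\mu}(j)$. The next lemma says that any subset of $E_c$ is either almost matched by a top set, or lies in a range where errors can be repaired by swaps inside the class. Its proof is in Appendix \ref{appC}.

\begin{lemma}\label{dich}
Let $x\subseteq E_c$ with $|x|=j\le M_c$ and $w(x)\le\omega\le W$. One of the following holds.
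\begin{enumerate}
\item[(i)] For some $\mu\in\cM_1$, the set $T=T_\mu(j)$ has $w(T)\le\omega$ and $p(T)\ge p(x)-16$.
\item[(ii)] For some level $R$ and $\mu\in\cM_R$, the set $T=T_\mu(j)$ has $|w(T)-\omega|\le12R/\mu$. Moreover, if a random set $A\subseteq E_c$ contains each item with probability at most $1/64$, then the following holds with probability at least $1/2$. For all reals $\Delta p,\Delta w$ with
\begin{equation}\label{err}
\Delta p\ge-R,\qquad\Delta w\le R/\mu,\qquad\Delta p-\mu\Delta w\ge0,
\end{equation}
there is a $j$-set $x'\subseteq E_c$ with $x'\cap A=T\cap A$, $\ w(x')\le\omega-\Delta w$ and $p(x')\ge p(x)-\Delta p-26$.
\end{enumerate}
\end{lemma}

\subsection{Isolating one entry}
We run \textsc{Scan} in one of two modes. In \emph{score mode}, thinning is as before. In \emph{weight mode}, which is used only with $R=1$, thinning keeps a lightest entry of each cell. The size window is $[0,M_c]$.

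\medskip\noindent\textbf{Algorithm 3} (\textsc{SingleClass}). Repeat the following $O(\ell)$ times for each integer $b\in[1,\log_2|U|+2]$, and return the best solution recorded.
\begin{enumerate}
\item Form $U^*$ by keeping each entry of $U$ independently with probability $2^{-b}$.
\item For each level $R$, each $\mu\in\cM_R$ and each permitted mode:
\begin{enumerate}
\item List the best $M=\min\{M_c,|E_c|\}$ items of $E_c$ in order of key. Form a sublist $A$ by keeping each independently with probability $1/64$. Let $i_h$ be the position in the full list of the $h$-th item of $A$, and let $i_0=0$.
\item Thin $U^*$ and run \textsc{Scan} with the list $A$.
\item For each surviving pair $(u,h)$ and each $j$ with $i_h\le j\le\min\{i_h+199,M\}$, put $\omega_0=W-w(u)-w(T_\mu(j))$. Among the entries of $V$ of size $K-|u|-j$, select
\begin{itemize}
\item a most profitable one of weight at most $\omega_0$, and
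\item for each integer $r\in[-12,11]$, one of largest score $s_\mu$ among those with weight in $[\omega_0+rR/\mu,\ \omega_0+(r+1)R/\mu]$.
\end{itemize}
For each selected $v$, record the solution of profit $p(u)+p(v)+\Gamma_c(j,W-w(u)-w(v))$ if this value is finite.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{base}]
For $u\in U$, let $\val(u)$ be the largest profit of a solution that uses $u$, or $-\infty$ if there is none. Let $P=\max_u\val(u)$ and $\cU_i=\{u:\val(u)\ge P-26i\}$. These sets are non-empty and nested, so some $i\le\log_2|U|=O(\ell)$ has $|\cU_{i+1}|\le2|\cU_i|$. Take $b$ such that $q=2^{-b}$ satisfies $1/4<q|\cU_{i+1}|\le1/2$. With probability at least
\[
|\cU_i|\,q\,(1-q|\cU_{i+1}|)\ge1/16,
\]
the set $U^*$ contains exactly one member $u$ of $\cU_{i+1}$, and this member lies in $\cU_i$. Condition on such a $U^*$.

Let $u+x+v$ attain $\val(u)$. Apply Lemma \ref{dich} with $j=|x|$ and $\omega=W-w(u)-w(v)$, obtaining $\mu$ and $T$. In case (i) consider the run with $R=1$ and this $\mu$ in weight mode. In case (ii) consider the run at $(R,\mu)$ in score mode.

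Let $h=|T\cap A|$. We have $i_h\le j$, and $j\le i_h+199$ holds with probability at least $1-(63/64)^{200}>3/4$. So with probability at least $1/4$ this inequality holds together with the event in (ii), where that applies. Assume so.

Let $A_t$ be the layers of the list $A$. We claim that $g_t=u+(T\cap A_t)$ survives each thinning, including the first one, where the layer is empty. By \eqref{layer} it is generated if its predecessor survived. Its size is at most $|u|+j\le M_c$, and its profit is at most $N+j(c+1)\le3N$. So its cell is not discarded.

Let $u'+B$ be the entry kept in that cell, where $B\subseteq A_t$. Let $\Delta p$ and $\Delta w$ be the amounts by which its profit and weight exceed those of $g_t$. In case (i) we have $\Delta p>-1$ and $\Delta w\le0$, and we put $x'=T$. In case (ii) we have $|\Delta p|<R$ and $\Delta p-\mu\Delta w\ge0$. Then \eqref{err} holds, and we take $x'$ from the lemma. In both cases $x'\cap A_t=T\cap A_t$, so
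\[
u'+B+(x'\setminus A_t)+v
\]
has size $K$. Its weight is $w(u)+w(x')+w(v)+\Delta w\le W$. Its profit is $p(u)+p(x')+p(v)+\Delta p\ge\val(u)-26$. Thus $u'\in\cU_{i+1}\cap U^*$, which forces $u'=u$. Since the sizes agree, so do the counters. The kept entry is therefore $g_t$, as claimed.

It follows that $(u,h)$ survives and that step 2(c) tries the size $j$. In case (i), $w(v)\le\omega_0$. The first selected entry is then at least as profitable as $v$ and leaves room for $T$. In case (ii), $|w(v)-\omega_0|=|w(T)-\omega|\le12R/\mu$, so $w(v)$ lies in one of the $24$ intervals. The entry $v'$ selected there differs from $v$ by amounts with $|\Delta w|\le R/\mu$ and $\Delta p\ge\mu\Delta w\ge-R$. So \eqref{err} holds, and some $u+x'+v'$ is a solution of profit at least $\val(u)-26$.

By Proposition \ref{gamma}(b), in both cases we record a profit of at least $\val(u)-28\ge P-O(\ell)$. Each repetition succeeds with probability at least $1/64$, so $O(\ell)$ repetitions suffice.

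The scans take time $\Ot(m_cN)$ in total, as in Theorem \ref{absorb}, and they return $\Ot(M_cN)$ pairs. For each size, store the entries of $V$ in a segment tree ordered by weight, with an upper convex hull at each node. This takes $\Ot(|V|)$ time and space, and makes each selection in step 2(c) cost $\Ot(1)$.
\end{proof}

\section{Putting the Pieces Together}\label{together}
\textbf{Algorithm 4} (\textsc{Solve}$(J,U,V)$). If $J$ has one class, run \textsc{SingleClass}. Otherwise return the better of
\[
\textsc{Solve}(J^-,\textsc{Absorb}(U,J^+),V)\qquad\text{and}\qquad\textsc{Solve}(J^+,U,\textsc{Absorb}(V,J^-)).
\]
We call it on the initial subinstance of Section \ref{prep}.

\begin{proof}[Proof of Theorem \ref{main}]
Every recorded solution stands for a feasible set of items. The recursion has depth at most $\ell$. By Theorem \ref{absorb}, some leaf has value within $\ell(2\Theta+1)$ of the initial subinstance. This leaf does not depend on the random choices. By Theorem \ref{base}, with probability at least $1-2^{-\ell}\ge1-1/n$ the total loss, including preprocessing, is
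\[
5+\ell(2\Theta+1)+O(\ell)=O(\ell^3).
\]
For large $C_2$ this is at most $\eps N/2$, and the scaled optimum exceeds $N/2$.

The ranges $J$ at one depth of the recursion are disjoint. The total time is therefore $\Ot(n+N\sum_cm_c)$. By \eqref{summ} and $N=\Ot(1/\eps)$, this is the stated bound.

All tables have $\Ot(z/\eps)$ entries, since $M_c\le\min\{K,N\}$. A depth-first traversal stores $O(\ell)$ of them at a time, and the sweeps run one after another. So the space is $\Ot(n+z/\eps)$.

It remains to list the items within these bounds. Each entry produced by \textsc{Absorb} records the pair $(R,\mu)$ of its sweep. We recompute the tables on the path to the best leaf, and trace its entries $u$ and $v$ back through the recorded sweeps by standard checkpointing. To trace an entry through a sequence of stages, recompute the collection at the middle stage, trace through the second half, and then trace through the first half. This needs $O(\ell)$ stored collections and multiplies the time of the sweep by $O(\ell)$. Finally, Proposition \ref{gamma}(b) supplies the items of the leaf's class and of $E_0$.
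\end{proof}

\section{Conclusion}
We gave an FPTAS for $K$KP and E-$K$KP with near-quadratic running time for every cardinality bound, and with $\Ot(n+z/\eps)$ space. Three questions remain. Can fast $(\min,+)$-convolution lower the exponent below $2$, as it does without the cardinality constraint? Can Algorithm 3, the only randomized step, be made deterministic? Can the logarithmic dependence on $W$ be removed?

\appendix
\section{Proof of Proposition \ref{gamma}}\label{appA}
(a) Store the items of each profit value in an array in order of index, with prefix sums. For every $\mu$, each array is sorted by key. Given $d$ sorted arrays of total length at most $n$, the prefixes that form the $j$ largest elements can be located in time $O(d\log n)$ \cite{FJ}. Do this for the least relevant $j$, and extract the next $M_c$ items with a heap.

(b) Store the profit and weight of $T_\mu=T_{c,\mu}(j)$ for all $\mu\in\cM_N$ and all relevant $j$. There are three cases.
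\begin{itemize}
\item If $\omega<w(T_{2^\ell})$, no $j$-set fits, and $\Gamma_c(j,\omega)=-\infty$.
\item If $\omega\ge w(T_{2^{-\ell}})$, put $\Gamma_c(j,\omega)=\max\{0,\,p(T_{2^{-\ell}})-1\}$. A $j$-set $x$ that fits has $p(x)\le p(T_{2^{-\ell}})+2^{-\ell}W\le p(T_{2^{-\ell}})+1$.
\item Otherwise, binary search finds adjacent slopes $\mu<\mu'$ with $w(T_{\mu'})\le\omega<w(T_\mu)$. Put
\[
\gamma=p(T_{\mu'})+\mu\,(\omega-w(T_{\mu'})),\qquad\Gamma_c(j,\omega)=\max\{0,\gamma-1\}.
\]
\end{itemize}
In the last case, a $j$-set $x$ that fits has $p(x)\le p(T_{\mu'})+\mu'(\omega-w(T_{\mu'}))\le(1+1/N)\gamma$. So $\gamma\ge p(x)-1$ if $p(x)\le N$. To realize the value, apply the swaps from $T_{\mu'}$ towards $T_\mu$ until the next one would exceed $\omega$. By \eqref{swap}, the unused weight is less than $1/\mu$, and each unit of added weight brings profit at least $\mu$. So the profit is at least $\gamma-1$. Monotonicity in $\omega$ follows from $p(T_\mu)\ge p(T_{\mu'})+\mu(w(T_\mu)-w(T_{\mu'}))$. \qed

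\section{Proof of Lemma \ref{two}}\label{appB}
\paragraph{Step 1: an interval of near-optimal splits.} For real $\xi$, define
\[
\varphi(\xi)=\max_{y\in\cF}\{p(y)-\Lambda(w(y)-\xi)^+\},\qquad\psi(\xi)=\max_{y'\in\cG}\{p(y')-\Lambda(w(y')-\xi)^+\}.
\]
Both functions are non-decreasing and $\Lambda$-Lipschitz. The function $f(\xi)=\varphi(\xi)+\psi(W-\xi)$ tends to $-\infty$ in both directions. Also $f(\xi_0)\ge P$, where $\xi_0$ is the weight of the first member of the given pair. Let $[a,b]$ be the component of $\{f\ge P-2\Theta\}$ that contains $\xi_0$. Then $f(a)=f(b)=P-2\Theta$.

Let $\xi\in[a,b]$, and let $y,y'$ attain $\varphi(\xi)$ and $\psi(W-\xi)$. Their penalties sum to at most $(n+6)N+2\Theta<\Lambda$, so
\[
(w(y)-\xi)^++(w(y')-W+\xi)^+<1.
\]
As weights are integers, \emph{the pair $(y,y')$ is feasible, and its profit is at least $P-2\Theta$}. The same inequality gives $-1<\xi<W+1$, so $b-a\le W+2$. Feasibility gives $\varphi(\xi),\psi(W-\xi)\le N$, and hence both values are also at least $-2N$.

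At $\xi_0$, the function $f$ lies at least $2\Theta$ above its chord over $[a,b]$. So one of its two summands lies at least $\Theta$ above its own chord. By the symmetry $\xi\mapsto W-\xi$, we may assume it is $\varphi$. It remains to find a locally optimal $y$ that attains $\varphi$ at some point of $[a,b]$.

\paragraph{Step 2: a balanced subinterval.} For an interval $I\subseteq[a,b]$ of positive length, let $H(I)$ be the greatest height of $\varphi$ above its chord over $I$. Then $H(I)\le\Lambda|I|$. So $H(I)/|I|^{1/\ell}$ tends to zero with $|I|$, and attains its maximum at some $I=[a',b']$. Put $D=H(I)$ and $r=|I|/(b-a)$. Then
\[
\Theta\,r^{1/\ell}\le D\le\Lambda(W+2)\,r.
\]
This gives $r^{1/2}\ge r^{1-1/\ell}\ge2^{-\ell/2}$. Hence $r\ge2^{-\ell}$ and $D\ge\Theta/2=512\ell^2$.

Let $S=\varphi(b')-\varphi(a')$, and let $\mu_0=S/|I|$ be the slope of the chord. Monotonicity and Step 1 give $D\le S\le3N$. Therefore $\mu_0\ge2^{-\ell}$. We also have $\mu_0<\Lambda\le2^\ell$, because $\varphi$ is $\Lambda$-Lipschitz and not linear on $I$.

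Let $R$ be the largest power of two with $R\le S/(32\ell)$, so that $1\le R\le N$. Let $\mu$ be the largest slope in $\cM_R$ with $\mu\le\mu_0$. Then $\mu\ge\mu_0/2$, and
\[
(\mu_0-\mu)|I|\le S/R<64\ell\le D/(8\ell).
\]
Let $\xi^*$ be the largest maximizer of $\varphi(\xi)-\mu\xi$ on $I$. By the last display, its height above the chord is at least $D(1-1/(8\ell))$.

Suppose that $\xi^*$ were within $|I|/(16\ell)$ of an end of $I$. Let $I'$ be the half of $I$ that contains this end. The midpoint of $I$ has height at most $D$. So at $\xi^*$, the chord over $I'$ lies at most $D/(8\ell)$ above the chord over $I$. This gives $H(I')\ge D(1-1/(4\ell))$. But the choice of $I$ gives $H(I')\le2^{-1/\ell}D\le D(1-1/(2\ell))$, a contradiction. Consequently,
\begin{equation}\label{rad}
\mu\cdot\min\{\xi^*-a',\ b'-\xi^*\}\ge\frac{\mu_0}{2}\cdot\frac{|I|}{16\ell}=\frac{S}{32\ell}\ge R.
\end{equation}

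\paragraph{Step 3: local optimality.} Let $y$ attain $\varphi(\xi^*)$. The function $\xi\mapsto p(y)-\Lambda(w(y)-\xi)^+-\mu\xi$ is at most $\varphi(\xi)-\mu\xi$, with equality at the interior point $\xi^*$. So it has a local maximum at $\xi^*$. Since $0<\mu<\Lambda$, its only local maximum is at $w(y)$. Hence $w(y)=\xi^*$ and $p(y)=\varphi(\xi^*)$.

Take $\tilde y\in\cF$ with $|p(\tilde y)-p(y)|<R$, and note that $p(\tilde y)\le\varphi(w(\tilde y))$.
\begin{itemize}
\item If $w(\tilde y)<a'$, then $p(\tilde y)\le\varphi(a')\le p(y)-\mu(\xi^*-a')\le p(y)-R$ by \eqref{rad}. This is impossible.
\item If $w(\tilde y)>b'$, then $s_\mu(\tilde y)<p(y)+R-\mu b'\le s_\mu(y)$ by \eqref{rad}.
\item If $w(\tilde y)\in I$, then $s_\mu(\tilde y)\le s_\mu(y)$ by the choice of $\xi^*$. Equality forces $w(\tilde y)\le\xi^*$, and then $p(\tilde y)\le p(y)$.
\end{itemize}
So $y$ is $(R,\mu)$-locally optimal. By Step 1, any $y'$ that attains $\psi(W-\xi^*)$ completes the pair. \qed

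\section{Proof of Lemma \ref{dich}}\label{appC}
Write $T_\mu=T_\mu(j)$. Since a top set maximizes the score, every slope $\mu$ satisfies
\begin{equation}\label{dual}
p(x)\le s_\mu(T_\mu)+\mu\omega.
\end{equation}
If $w(T_{2^{-\ell}})\le\omega$, then \eqref{dual} gives (i). Otherwise, since $w(T_{2^\ell})\le w(x)\le\omega$, there is a power of two $\nu$ with $\nu,2\nu\in\cM_1$ and $w(T_{2\nu})\le\omega<w(T_\nu)$. If $\nu(\omega-w(T_{2\nu}))\le8$, then \eqref{dual} gives (i) with $\mu=2\nu$. Assume that this fails, and put $\omega'=\omega-4/\nu$.

\paragraph{Choosing the level.} For each level $R$, let $\mu_R^-<\mu_R^+$ be the adjacent slopes in $\cM_R\cap[\nu,2\nu]$ with $w(T_{\mu_R^+})\le\omega'<w(T_{\mu_R^-})$. The intervals $[\mu_R^-,\mu_R^+]$ are nested and have length $\nu/R$. Define
\[
d_R=\nu\cdot\min\{\omega'-w(T_{\mu_R^+}),\ w(T_{\mu_R^-})-\omega'\}.
\]
By assumption $d_1>4$. By \eqref{swap}, $d_R\le\nu(w(T_\nu)-w(T_{2\nu}))\le j\le N$. So there is a least level $R$ with $d_R\le4R$, and $R\ge2$.

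Put $\tau=4R/\nu$. Choose $\mu\in\{\mu_R^-,\mu_R^+\}$ attaining $d_R$, and let $T=T_\mu$. Then $|w(T)-\omega'|\le\tau$. Since $R\ge2$ and $\mu\le2\nu$, it follows that $|w(T)-\omega|\le6R/\nu\le12R/\mu$.

\paragraph{Two families of swaps.} Since $d_{R/2}>2R$, the top sets for $\mu_{R/2}^-$ and $\mu_{R/2}^+$ have weight above $\omega'+\tau/2$ and below $\omega'-\tau/2$, respectively. Each of them is obtained from $T$ by a family of disjoint swaps. By \eqref{swap}:
\begin{itemize}
\item the swaps of the first family do not decrease the weight, and those of the second do not increase it;
\item each swap changes the weight by less than $1/\nu\le\tau/8$;
\item each swap decreases $s_\mu$ by at most $2\nu/R$ times the absolute change in weight.
\end{itemize}
In each family keep a minimal subfamily, possibly empty, that brings the weight to at least $\omega'+\tau/2$, respectively to at most $\omega'-\tau/2$. Its total change in weight is at most $2\tau$. So applying any part of it to $T$ decreases the score by at most $(2\nu/R)\cdot2\tau=16$.

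Delete the swaps that involve an item of $A$. Over both families, the deleted swaps account for an expected weight change of at most $(2/64)\cdot4\tau=\tau/8$. By Markov's inequality they account for at most $\tau/4$ with probability at least $1/2$. Assume this event.

Applying the remaining swaps of either family one at a time gives $j$-sets whose weights pass from at most $\omega'-\tau/4$ to at least $\omega'+\tau/4$, in steps smaller than $1/\nu$. All these sets agree with $T$ on $A$. So for every $\omega''\in[\omega'-\tau/4,\ \omega'+\tau/4]$, one of them, $x'$, has weight in $(\omega''-1/\nu,\ \omega'']$. Using $\mu\le2\nu$ and \eqref{dual},
\[
p(x')\ge s_\mu(T)-16+\mu\omega''-2\ge p(x)+\mu(\omega''-\omega')-26.
\]

\paragraph{Repairing an error.} Given $\Delta p,\Delta w$ satisfying \eqref{err}, put $\omega''=\omega'-\max\{\Delta w,-\tau/4\}$. This is in the permitted range, because $\Delta w\le R/\mu\le\tau/4$. The corresponding set has $w(x')\le\omega''\le\omega-\Delta w$. Finally,
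\[
\mu(\omega''-\omega')=\min\{-\mu\Delta w,\ \mu\tau/4\}\ge-\Delta p,
\]
since $\mu\Delta w\le\Delta p$ and $\mu\tau/4\ge R\ge-\Delta p$. Hence $p(x')\ge p(x)-\Delta p-26$, which proves (ii). \qed

\end{document}
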